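\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{frontmatter}
\title{A short proof of convergence for the Wiener chaos scheme for BSDEs with jumps}
\author{Claude}
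\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the error bound of Geiss and Labart for the simulation of
BSDEs with jumps by Picard's iterations and Wiener chaos expansion. The scheme is
compared directly with the exact Picard iterates. The chaos truncations then enter
only as orthogonal projections, and neither hypercontractivity nor moment formulas
for multiple integrals are needed. The argument uses weaker assumptions than the
original one. It also improves the order of the mean square error in the time step
from $2\beta\wedge1$ to $2\beta\wedge2$, where $\beta$ is the H\"older exponent of
the Malliavin derivative of the terminal condition.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the error analysis of a simulation method for the backward
stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(u,Y_u,Z_u,U_u)\,du-\int_t^T Z_u\,dB_u-\int_{]t,T]}U_u\,d\tilde P_u,
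\qquad 0\le t\le T.
\end{equation}
Here $B$ is a real Brownian motion, $P$ is an independent Poisson process of
intensity $\kappa>0$, and $\tilde P_t=P_t-\kappa t$. The variable $\xi$ is
$\cf_T$-measurable, where $(\cf_t)$ is the augmented filtration of $(B,P)$. For a
Lipschitz driver, well-posedness is due to Tang and Li \cite{TL}.

Forward schemes built on Picard's iterations were studied by Bender and Denk
\cite{BD}, who compute conditional expectations by regression. Briand and Labart
\cite{BL} use a Wiener chaos expansion instead, which allows path-dependent
terminal conditions, and Geiss and Labart \cite{GL} carried this method over to
\eqref{eq:bsde}. For Brownian BSDEs, chaos expansions have since been combined with
the Euler scheme by Diaz-Lozano and Di Nunno \cite{DD}, and with a variational
formulation by Wang, Wang and Zhang \cite{WWZ}. These two papers analyse other
algorithms. For the scheme with jumps, the only convergence proof we know is the one
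in \cite{GL}.

The scheme has four parameters: $q$ Picard steps, chaos order $p$, $N$ time
intervals and $M$ samples. The main result of \cite{GL}, Theorem 4.6, bounds its
error in terms of these parameters.\footnote{Statement numbers refer to the arXiv
version of \cite{GL}. The journal version has an erratum, which we have not
consulted. Our proof does not rely on any lemma or proposition of \cite{GL}.}
Writing $\theta=(Y,Z,U)$, its proof estimates each link of the chain
\[
\theta\longrightarrow\theta^{q}\longrightarrow\theta^{q,p}\longrightarrow
\theta^{q,p,N}\longrightarrow\theta^{q,p,N,M}.
\]
The third link requires Malliavin regularity of the \emph{truncated} iterates
$\theta^{q,p}$, and hence $L^j$ bounds for truncated chaos expansions. In \cite{BL}
these come from hypercontractivity, which fails on Poisson space. In \cite{GL} they
come from a diagram formula for products of multiple integrals, based on
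\cite{LPST,PT}. A H\"older condition is then propagated through the truncated
iteration for all derivatives up to order $p$.

We avoid this difficulty by comparing $\theta^{q,p,N,M}$ with $\theta^q$ in one
step. The proof has three parts:
\begin{itemize}
\item by Pythagoras' theorem and Bessel's inequality, the error is controlled by a
variance and by the truncation errors of the \emph{exact} iterates
(Proposition \ref{prop:stab});
\item the truncation error of a random variable is controlled by its $m$th
derivative and by the modulus of continuity of its \emph{first} derivative
(Lemma \ref{lem:trunc});
\item for the exact iterates, both quantities are bounded by the chain rule and the
Clark--Ocone formula (Lemmas \ref{lem:reg} and \ref{lem:time}).
\end{itemize}
No truncated iterate is ever differentiated. The diagram formula and the regularity
theory of the truncated iterates \cite[Proposition 2.9, Lemmas 4.8 and 4.12]{GL}
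become unnecessary, and one recursion replaces three
\cite[Propositions 4.9, 4.13 and 4.15]{GL}.

Several ingredients have precedents. Measuring the projection error on the
unprojected iterates is the classical ``stability and consistency'' argument, used
for regression schemes in \cite{BD}. In Lemma \ref{lem:trunc}, the first term is the
tail estimate of \cite{BL,GL}, and the second is the Wiener--Poisson version of an
estimate of \cite[Section 2.4]{DD}. Lemma \ref{lem:reg} is a variant of
\cite[Lemma 4.7]{GL}, and the splitting of the time integral in the proof of Lemma
\ref{lem:time} also occurs in the proof of \cite[Lemma 4.12]{GL}. All of these are
proved below.

Section \ref{sec:chaos} collects what we need on chaos expansions, Section
\ref{sec:scheme} recalls the scheme, and Section \ref{sec:conv} contains the theorem
and its proof. Three lemmas are proved in the appendix.

\subsection{Definitions and notations}
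\begin{itemize}
\item $|\cdot|$ is the $\ell^1$ norm on $\R^d$, $\|X\|_j=(\E|X|^j)^{1/j}$,
$\V$ is the variance, and $\E_t=\E(\cdot\,|\,\cf_t)$.
\item For $\theta=(Y,Z,U)$ we put
\[
\|\theta\|^2=\E\sup_{t\le T}|Y_t|^2+\E\int_0^T\big(|Z_t|^2+\kappa|U_t|^2\big)\,dt .
\]
\item $C_b^{0,n}$ is the set of bounded continuous functions on $[0,T]\times\R^3$
whose space derivatives of orders $1,\dots,n$ are continuous and bounded.
\item $\X=[0,T]\times\{0,1\}$ carries the measure
$\mu=dt\otimes(\delta_0+\kappa\delta_1)$, of total mass $(1+\kappa)T$. We call $x$
the mark of the point $z=(t,x)$.
\end{itemize}
The following is assumed throughout.
\begin{hypo}\label{hyp:basic}
$\xi\in L^2(\cf_T)$, and $f$ is continuous with $|f(t,v)-f(t,w)|\le L_f|v-w|$ for
all $t\in[0,T]$ and $v,w\in\R^3$.
\end{hypo}

\section{Wiener chaos expansion}\label{sec:chaos}

\subsection{Notations and useful results}

By \cite{Ito}, each $F\in L^2(\cf_T)$ has an expansion $F=\sum_{k\ge0}I_k(g_k)$ in
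multiple integrals with respect to $B$ (mark $0$) and $\tilde P$ (mark $1$). The
kernels $g_k\in L^2(\mu^{\otimes k})$ are symmetric, and
$\|F\|_2^2=\sum_k k!\|g_k\|^2$. The Malliavin derivative is
$D_zF=\sum_{k\ge1}kI_{k-1}(g_k(z,\cdot))$. For $\bz\in\X^m$ we write
$D_\bz=D_{z_m}\cdots D_{z_1}$. The space $\D^{m,2}$ is defined by the finiteness of
\begin{equation}\label{eq:Dm}
\|F\|_{D^m}^2:=\sum_{k\ge m}k(k-1)\cdots(k-m+1)\,k!\|g_k\|^2
=\int_{\X^m}\|D_\bz F\|_2^2\,\mu^{\otimes m}(d\bz).
\end{equation}
Derivatives are taken in jointly measurable versions, and identities between them
hold almost everywhere. We use three standard facts.

\begin{itemize}
\item[(D1)] The following properties can be read off the kernels. The operator $D$
is closed. Derivatives commute with each other and with Bochner integrals in
$\D^{m,2}$. If $F\in\D^{l,2}$, $D_\bz F\in\D^{1,2}$ for a.e.\ $\bz\in\X^l$, and
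$D_zD_\bz F$ is square integrable on $\Omega\times\X^{l+1}$, then
$F\in\D^{l+1,2}$. Finally, $\E_u$ preserves $\D^{1,2}$ and
$D_{(t,x)}\E_uF=\mathbf 1_{\{t\le u\}}\E_uD_{(t,x)}F$.

\item[(D2)] \emph{Representation and Clark--Ocone formula} \cite[Theorem 1.8]{LSUV}.
Each $G\in L^2(\cf_T)$ can be written uniquely as
$\E G+\int_0^TZ^G_u\,dB_u+\int_{]0,T]}U^G_u\,d\tilde P_u$ with predictable
integrands satisfying $\E\int_0^T(|Z^G_u|^2+\kappa|U^G_u|^2)\,du=\V(G)$. If
$G\in\D^{1,2}$, then $(Z^G_u,U^G_u)=\E_u(D_{(u,0)}G,D_{(u,1)}G)$ for a.e.\ $u$.

\item[(D3)] \emph{Chain rule} (\cite[Lemma 3.2]{GS1}, \cite[Section 3.3]{GS2}). Put
\[
\partial^{(0)}g(v,w)=\nabla g(v)\cdot w,\qquad \partial^{(1)}g(v,w)=g(v+w)-g(v).
\]
If $g\in C^1(\R^d)$ has a bounded gradient and $X\in(\D^{1,2})^d$, then
$g(X)\in\D^{1,2}$ and $D_{(t,x)}g(X)=\partial^{(x)}g(X,D_{(t,x)}X)$.
\end{itemize}

For $F\in\D^{m,2}$, scalar or vector valued, and integers $m,j\ge1$, set
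\begin{align*}
[F]_{m,j}&=\max_{1\le l\le m}\ \esssup_{\bz\in\X^l}\|D_\bz F\|_j,\\
\omega_F(h)&=\max_{x\in\{0,1\}}\ \esssup_{|t-s|\le h}\|D_{(t,x)}F-D_{(s,x)}F\|_2 .
\end{align*}
Let $\cd^m$ be the set of $F\in\D^{m,2}$ with $[F]_{m,j}<\infty$ for every $j$.

\begin{lemma}\label{lem:comp}
Let $g\in C^m(\R^3)$ have bounded derivatives of orders $1,\dots,m$, and let
$X\in(\cd^m)^3$. Then $g(X)\in\cd^m$ and
\[
[g(X)]_{m,j}\le C\,(1+[X]_{m,mj})^m,
\]
where $C$ depends only on $m$ and on the bounds for these derivatives.
\end{lemma}
The proof is in \ref{app:comp}.

\subsection{Truncation of the chaos and of the basis}

Let $h=T/N$. Let $\pi$ be the orthogonal projection of $L^2(\mu)$ which averages the
time variable over each interval $](i-1)h,ih]$. The truncations used in \cite{GL}
are the orthogonal projections
\[
\cc_pF=\sum_{k\le p}I_k(g_k),\qquad \cc_p^NF=\sum_{k\le p}I_k(\pi^{\otimes k}g_k).
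\]
Since step functions approximate every kernel, $\cc_p^N\to\cc_p$ strongly as
$N\to\infty$. Also $\cc_p\to I$ strongly as $p\to\infty$.

The range of $\cc_p^N$ has an explicit orthonormal basis
\cite[Propositions 5.1.3 and 6.2.9]{Pri}. For $\bn=(\bn^B,\bn^P)\in\N^{2N}$ with
$|\bn|\le p$, let $\psi_\bn$ be the product
\[
\prod_{i=1}^NK_{n_i^B}\Big(\frac{B_{ih}-B_{(i-1)h}}{\sqrt h}\Big)\,
C_{n_i^P}\big(P_{ih}-P_{(i-1)h},\kappa h\big)
\]
of Hermite and Charlier polynomials, divided by its $L^2$ norm. There are
$\binom{2N+p}{p}$ such functions, $\psi_{\mathbf 0}=1$, and
$\cc_p^NF=\sum_{|\bn|\le p}\E(F\psi_\bn)\,\psi_\bn$.

\begin{lemma}\label{lem:trunc}
For $1\le m\le p+1$ and $F\in\D^{m,2}$,
\[
\|F-\cc_p^NF\|_2^2\le\frac{\|F\|_{D^m}^2}{(p+2-m)\cdots(p+1)}
+(1+\kappa)T\,\omega_F(h)^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\sum_{k>p}k!\|g_k\|^2+\sum_{1\le k\le p}k!\|g_k-\pi^{\otimes k}g_k\|^2 .
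\]
By \eqref{eq:Dm}, the first sum is at most the first term of the bound. Let $\pi_i$
denote $\pi$ acting on the $i$th variable. These orthogonal projections commute, so
$I-\pi_1\cdots\pi_k\le\sum_i(I-\pi_i)$. As $g_k$ is symmetric, the second sum is
therefore at most
\[
\sum_{k\ge1}k\,k!\,\|(I-\pi_1)g_k\|^2=\int_\X\|((I-\pi)DF)(z)\|_2^2\,\mu(dz).
\]
Now $((I-\pi)DF)(t,x)$ is the average of $D_{(t,x)}F-D_{(s,x)}F$ over $s$ in the
grid interval containing $t$. Its $L^2$ norm is thus at most $\omega_F(h)$.
\end{proof}

\section{Numerical scheme}\label{sec:scheme}

\subsection{Picard and chaos approximations}

For $G\in L^2(\cf_T)$ and a square integrable progressive process $\phi$, define
\[
\Theta(G,\phi)_t=\Big(\E_tG-\int_0^t\phi_u\,du,\ Z^G_t,\ U^G_t\Big).
\]
This map is linear. Doob's inequality and (D2) give
\begin{equation}\label{eq:Theta}
\|\Theta(G,\phi)\|^2\le9\|G\|_2^2+2T\,\E\int_0^T\phi_u^2\,du .
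\end{equation}
For $\Pi\in\{I,\cc_p,\cc_p^N\}$, start from $\theta_\Pi^0=0$ and set
\[
F_\Pi^k=\xi+\int_0^Tf(u,\theta^k_{\Pi,u})\,du,\qquad
\theta_\Pi^{k+1}=\Theta\big(\Pi F_\Pi^k,f(\cdot,\theta_\Pi^k)\big).
\]
For $\Pi=I$ these are the exact Picard iterates, which we denote by $F^k$ and
$\theta^k$. The other two choices give $\theta^{k,p}$ and $\theta^{k,p,N}$. In
\cite{GL} the last two components are written as Malliavin derivatives of
$\E_t(\Pi F_\Pi^k)$, or as their left limits. By (D1) and (D2) these versions agree
with ours $dt\otimes d\mathbb P$-a.e., so $\|\cdot\|$ does not distinguish them.

\subsection{Monte Carlo approximation}

We abbreviate $\theta^{k,p,N,M}$ to $\hat\theta^k$. Start from $\hat\theta^0=0$ and set
\[
\hat F^k=\xi+\int_0^Tf(u,\hat\theta^k_u)\,du,\qquad
\hat G^k=\sum_{|\bn|\le p}\hat d^{\,k}_\bn\,\psi_\bn,\qquad
\hat\theta^{k+1}=\Theta\big(\hat G^k,f(\cdot,\hat\theta^k)\big).
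\]
The variable $\hat F^k$ is a function of $(B,P)$ and of the coefficients computed
before step $k$. With those coefficients held fixed, $\hat d^{\,k}_\bn$ is the
average of $\hat F^k\psi_\bn$ over $M$ new independent copies of $(B,P)$. This is
the independent sampling under which the theorem of \cite{GL} is stated (see Remark
3.1 and Section 4.4 there). As in that theorem, time integrals are exact.

We write $\cs_k$ for the $\sigma$-field generated by the copies drawn before step
$k$. The map $\Theta$ is applied with all samples frozen, and $\E$ and $\|\cdot\|$
also integrate over the samples.

\section{Convergence results}\label{sec:conv}

\begin{hypo}\label{hyp:xi}
We consider three conditions on the terminal value.
\begin{itemize}
\item $\ch^1_n$: $\xi\in\cd^n$.
\item $\ch^2$: $\xi\in\D^{1,2}$ and, for some $K,\beta>0$,
$\omega_\xi(h)\le Kh^\beta$ for all $h\in\,]0,T]$.
\item $\ch^3_{p,N}$: $V_{p,N}(\xi):=\sum_{|\bn|\le p}\V(\xi\psi_\bn)<\infty$.
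\end{itemize}
\end{hypo}

\begin{thm}\label{thm:main}
Let $\theta=(Y,Z,U)$ be the solution of \eqref{eq:bsde}.
\begin{enumerate}
\item[(i)] Let $1\le m\le p+1$. Suppose that $f\in C_b^{0,m+q}$ and that $\xi$
satisfies $\ch^1_{m+q}$, $\ch^2$ and $\ch^3_{p,N}$. Then
\[
\|\theta-\theta^{q,p,N,M}\|^2\le\frac{A_0}{2^q}
+\frac{A_1(q,m)}{(p+2-m)\cdots(p+1)}
+A_2(q)\Big(\frac TN\Big)^{2\beta\wedge2}+\frac{A_3(q,p,N)}{M}.
\]
The constants are given by \eqref{eq:const}. They depend on $T,\kappa,\xi,f$ and on
the parameters displayed only.
\item[(ii)] Suppose only that $f$ is bounded and that $\xi$ satisfies $\ch^3_{p,N}$
for all $p,N$. Then
\[
\lim_{q\to\infty}\lim_{p\to\infty}\lim_{N\to\infty}\lim_{M\to\infty}
\|\theta-\theta^{q,p,N,M}\|^2=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.6]{GL}. That theorem assumes $f\in C_b^{0,p+q+1}$,
$\ch^1_{p+q+1}$, $\ch^3_{p,N}$, and a H\"older condition in every $L^j$ on all
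derivatives of $\xi$ up to order $p+q+1$. Our $\ch^2$ is the case $j=2$ of that
condition for the first derivative, and $m+q\le p+q+1$. The exponent obtained there
is $2\beta\wedge1$, and $h^{2\beta\wedge2}\le(1\vee T)\,h^{2\beta\wedge1}$ for
$h\le T$. Part (ii) is proved there for infinitely smooth data.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We combine the estimates of Sections \ref{sec:picard}--\ref{sec:reg}.

(i) Start from
$\|\theta-\hat\theta^q\|^2\le2\|\theta-\theta^q\|^2+2\|\theta^q-\hat\theta^q\|^2$.
The first term is bounded by \eqref{eq:picard}. For the second, use Proposition
\ref{prop:stab} with $\Pi=I$ and apply Lemma \ref{lem:trunc} to each $F^k$, $k<q$.
Lemma \ref{lem:reg} gives $\|F^k\|_{D^m}<\infty$, and Lemma \ref{lem:time} gives
$\omega_{F^k}(h)\le c_kh^{\beta\wedge1}$. With $S_q=18\sum_{k<q}\Lambda^k$, the
bound follows for
\begin{equation}\label{eq:const}
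\begin{aligned}
A_0&=2A, & A_1(q,m)&=S_q\max_{k<q}\|F^k\|_{D^m}^2,\\
A_2(q)&=S_q(1+\kappa)T\max_{k<q}c_k^2,\qquad & A_3(q,p,N)&=S_q\,v_{p,N}.
\end{aligned}
\end{equation}

(ii) Proposition \ref{prop:stab} with $\Pi=\cc_p^N$ shows that
$\hat\theta^q\to\theta^{q,p,N}$ as $M\to\infty$. Letting $M\to\infty$ in the same
proposition for a general $\Pi$, we find
\[
\|\theta_\Pi^q-\theta^{q,p,N}\|^2\le
9\sum_{k<q}\Lambda^{q-1-k}\|(\Pi-\cc_p^N)F_\Pi^k\|_2^2 .
\]
Now let $N\to\infty$. The choice $\Pi=\cc_p$ gives $\theta^{q,p,N}\to\theta^{q,p}$.
The choice $\Pi=I$ then gives
$\|\theta^q-\theta^{q,p}\|^2\le9\sum_{k<q}\Lambda^{q-1-k}\|F^k-\cc_pF^k\|_2^2$,
which tends to $0$ as $p\to\infty$. Finally $\theta^q\to\theta$ by
\eqref{eq:picard}.
\end{proof}

\subsection{Picard's iterations}\label{sec:picard}

As in \cite{GL}, we quote the classical contraction estimate \cite[Lemma 2.4]{TL}.
Under Hypothesis \ref{hyp:basic} there is a constant $A$, depending only on $T$,
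$\kappa$, $L_f$, $\|\xi\|_2$ and $\int_0^Tf(u,0)^2du$, such that
\begin{equation}\label{eq:picard}
\|\theta-\theta^q\|^2\le A\,2^{-q},\qquad q\ge0 .
\end{equation}

\subsection{Error due to the projection and to the sampling}

\begin{prop}\label{prop:stab}
Let $f$ be bounded and let $\xi$ satisfy $\ch^3_{p,N}$. Put
\[
\Lambda=11\,T(T+1+\kappa^{-1})L_f^2,\qquad
v_{p,N}=2V_{p,N}(\xi)+2T^2\|f\|_\infty^2\binom{2N+p}{p}.
\]
Then, for $\Pi\in\{I,\cc_p,\cc_p^N\}$,
\[
\|\theta_\Pi^q-\hat\theta^q\|^2\le9\sum_{k<q}\Lambda^{q-1-k}
\Big(\|(\Pi-\cc_p^N)F_\Pi^k\|_2^2+\frac{v_{p,N}}M\Big).
\]
\end{prop}

\begin{proof}
Let $e_k=\|\theta_\Pi^k-\hat\theta^k\|^2$. Fix $k$, and write $F=F_\Pi^k$,
$\hat F=\hat F^k$ and $\phi_u=f(u,\theta^k_{\Pi,u})-f(u,\hat\theta^k_u)$. Since
$(|y|+|z|+|w|)^2\le(T+1+\kappa^{-1})(y^2/T+z^2+\kappa w^2)$, we have
\begin{equation}\label{eq:lip}
\|F-\hat F\|_2^2\le T\,\E\int_0^T\phi_u^2\,du\le\frac{\Lambda}{11}\,e_k .
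\end{equation}
Let $d_\bn=\E(F\psi_\bn)$. The variable $(\Pi-\cc_p^N)F$ is orthogonal to every
$\psi_\bn$ with $|\bn|\le p$. Pythagoras' theorem, applied with the samples frozen,
gives
\[
\|\Pi F-\hat G^k\|_2^2=\|(\Pi-\cc_p^N)F\|_2^2
+\sum_{|\bn|\le p}\E|d_\bn-\hat d^{\,k}_\bn|^2 .
\]
Given $\cs_k$, the coefficient $\hat d^{\,k}_\bn$ is an average of $M$ independent
copies of $\hat F\psi_\bn$. Moreover $(B,P)$ is independent of $\cs_k$. Hence
\[
\E\big(|d_\bn-\hat d^{\,k}_\bn|^2\,\big|\,\cs_k\big)
=\big|\E\big((F-\hat F)\psi_\bn\,\big|\,\cs_k\big)\big|^2
+\frac1M\V(\hat F\psi_\bn\,|\,\cs_k).
\]
By Bessel's inequality, the first terms add up to at most
$\E(|F-\hat F|^2\,|\,\cs_k)$. Since $|\hat F-\xi|\le T\|f\|_\infty$, each variance
is at most $2\V(\xi\psi_\bn)+2T^2\|f\|_\infty^2$. Therefore
\[
\|\Pi F-\hat G^k\|_2^2\le\|(\Pi-\cc_p^N)F\|_2^2+\|F-\hat F\|_2^2+\frac{v_{p,N}}M .
\]
As $\theta_\Pi^{k+1}-\hat\theta^{k+1}=\Theta(\Pi F-\hat G^k,\phi)$, inequalities
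\eqref{eq:Theta} and \eqref{eq:lip} yield
\[
e_{k+1}\le\Lambda e_k+9\Big(\|(\Pi-\cc_p^N)F_\Pi^k\|_2^2+\frac{v_{p,N}}M\Big).
\]
We iterate this from $e_0=0$.
\end{proof}

If each sample also redraws the earlier coefficients, so that the samples of
$\hat F^k\psi_\bn$ are unconditionally independent, the same proof applies without
the conditioning on $\cs_k$.

\subsection{Regularity of the exact iterates}\label{sec:reg}

Put $F_u^k=\xi+\int_u^Tf(r,\theta_r^k)\,dr$, so that $F^k=F^k_0$. If
$F^k\in\D^{1,2}$, then (D2) turns the Picard step into
\begin{equation}\label{eq:step}
\theta_u^{k+1}=\E_u\big(F_u^k,\ D_{(u,0)}F^k,\ D_{(u,1)}F^k\big)
\qquad\text{for a.e. }u .
\end{equation}
The next two lemmas follow from this formula by induction. Their proofs are in
\ref{app:reg} and \ref{app:time}.

\begin{lemma}\label{lem:reg}
Let $m\ge1$, $k\ge0$, $\xi\in\cd^{m+k}$ and $f\in C_b^{0,m+k}$. Then
$\theta^k_u\in(\cd^m)^3$ for a.e.\ $u$, and $F^k_u\in\cd^m$ for all $u$. For every
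$j$,
\[
\esssup_u\,[\theta_u^k]_{m,j}+\sup_u\,[F_u^k]_{m,j}\le C .
\]
Here $C$ depends only on $T,m,k$, on bounds for the space derivatives of $f$ of
orders $1,\dots,m+k$, and on a bound for $[\xi]_{m+k,\,j(m+k-1)!/(m-1)!}$.
\end{lemma}

\begin{lemma}\label{lem:time}
Let $f\in C_b^{0,k+1}$ and let $\xi$ satisfy $\ch^1_{k+1}$ and $\ch^2$. Then
\[
\omega_{F^k}(h)\le c_k\,h^{\beta\wedge1},\qquad 0<h\le T .
\]
Here $c_k$ depends only on $T,\kappa,k,K,\beta,L_f$, on bounds for the space
derivatives of $f$ of orders $1,\dots,k+1$, and on $[\xi]_{k+1,\,2\cdot k!}$.
\end{lemma}

\begin{rem}
We compare the constants \eqref{eq:const} with those of \cite{GL}. The constant
$A_1$ is controlled by the same norms of $\xi$ and $f$ as there. The constant $A_2$
no longer depends on $p$; it involves the norms listed in Lemma \ref{lem:time}
instead of derivatives up to order $p$. The constant $A_3$ has the same form, with
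$\binom{2N+p}{p}$ in place of $\sum_{k\le p}\binom{2N}{k}$. For fixed $p$ these two
numbers are equivalent as $N\to\infty$, but the second counts only the multi-indices
with entries $0$ and $1$. The full count is needed: for $\xi=0$ and $f=1$ one has
$\E|Y^1_T-\hat Y^1_T|^2=T^2\big(\binom{2N+p}{p}-1\big)/M$.
\end{rem}

\appendix
\section{Technical results}

\subsection{Proof of Lemma \ref{lem:comp}}\label{app:comp}

For $\bz\in\X^l$, let $X_\bz$ be the vector of all $D_{\bz'}X$, where $\bz'$ runs
over the nonempty subtuples of $\bz$. Up to the order of the entries,
$X_{(\bz,z)}=(X_\bz,D_zX,D_zX_\bz)$. We show by induction on $l\le m$ that
$g(X)\in\D^{l,2}$ and
\begin{equation}\label{eq:gl}
D_\bz\, g(X)=g_l(X,X_\bz),
\end{equation}
where $g_l(a,b)$ depends on $\bz$ only through its marks, is of class $C^{m-l}$, and
has all its derivatives of orders $0,\dots,m-l$ bounded by $C(1+|b|)^l$. This proves
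the lemma, because it gives $\|D_\bz\, g(X)\|_j\le C(1+\|X_\bz\|_{lj})^l$.

For $l=1$ the claim is (D3), with $g_1=\partial^{(x_1)}g$. Suppose it holds for some
$l<m$. Take a smooth compactly supported $\chi$ equal to $1$ near the origin, and
apply (D3) to $g_l(a,b)\chi(b/R)$ and to the vector $(X,X_\bz)$. These functions and
their gradients are bounded by $C(1+|b|)^l$ uniformly in $R\ge1$. For a.e.\ $\bz$,
both $X_\bz$ and $D(X,X_\bz)$ have moments of all orders. Dominated convergence and
the closedness of $D$ therefore allow us to let $R\to\infty$, and
\[
D_z\,g_l(X,X_\bz)=\partial^{(x)}g_l\big((X,X_\bz),(D_zX,D_zX_\bz)\big),\qquad z=(t,x).
\]
This is \eqref{eq:gl} for $l+1$, with $g_{l+1}=\partial^{(x)}g_l$. The operation
$\partial^{(x)}$ uses at most one derivative and raises the power in the bound by at
most one. In particular the right-hand side is square integrable on
$\Omega\times\X^{l+1}$, so $g(X)\in\D^{l+1,2}$ by (D1). \qed

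\subsection{Proof of Lemma \ref{lem:reg}}\label{app:reg}

We use induction on $k$, for all $m$ and $j$ at once. For $k=0$ we have
$\theta^0=0$, and $F^0_u-\xi$ is deterministic.

Suppose the lemma holds for $k$, and let $\xi\in\cd^{m+k+1}$ and
$f\in C_b^{0,m+k+1}$. By (D1) and Jensen's inequality, $\E_u$ does not increase
$[\,\cdot\,]_{m,j}$. Also $[D_{(u,x)}F]_{m,j}\le[F]_{m+1,j}$ for a.e.\ $u$. Hence
\eqref{eq:step} gives
\[
\esssup_u\,[\theta_u^{k+1}]_{m,mj}\le3\sup_u\,[F_u^k]_{m+1,mj},
\]
and the right-hand side is bounded by the induction hypothesis for $(m+1,mj)$. Lemma
\ref{lem:comp}, applied to $f(r,\cdot)$, and Minkowski's inequality then give
\[
\sup_u\,[F_u^{k+1}]_{m,j}\le[\xi]_{m,j}
+CT\Big(1+\esssup_r\,[\theta_r^{k+1}]_{m,mj}\Big)^m .
\]
The moment exponent required of $\xi$ is $mj\,(m+k)!/m!=j\,(m+k)!/(m-1)!$, as
stated. \qed

\subsection{Proof of Lemma \ref{lem:time}}\label{app:time}

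By Lemma \ref{lem:reg}, $R:=\max_{i\le k}\esssup_u[\theta^i_u]_{1,2}$ is finite, and
$F^i\in\D^{2,2}$ for $i<k$. Fix a mark $x$ and times $s<t$ outside a null set of
pairs. Put $\Delta=D_{(t,x)}-D_{(s,x)}$ and
\[
b_i=\|\Delta\xi\|_2+L_f\int_0^T\|\Delta\theta^i_u\|_2\,du .
\]
For both marks, the map $w\mapsto\partial^{(x)}f(u,\cdot)(v,w)$ is $L_f$-Lipschitz.
So (D3) gives $|\Delta f(u,\theta_u^i)|\le L_f|\Delta\theta^i_u|$, and hence
\begin{equation}\label{eq:b}
\|\Delta F^i_u\|_2\le b_i,\qquad 0\le u\le T,\quad i\le k .
\end{equation}

Let $i<k$. We estimate $\Delta\theta^{i+1}_u$ on three intervals. For $u<s$ it
vanishes, by (D1). For $s<u<t$ it equals $-D_{(s,x)}\theta_u^{i+1}$, whose $L^2$
norm is at most $R$. For $u>t$ the operator $\Delta$ commutes with $\E_u$ and with
$D_{(u,\cdot)}$, so \eqref{eq:step} and (D2) give
\[
\Delta\theta_u^{i+1}=\big(\E_u\Delta F^i_u,\ Z_u^{\Delta F^i},\ U_u^{\Delta F^i}\big).
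\]
By \eqref{eq:b}, the isometry in (D2) and the Cauchy--Schwarz inequality,
\[
\int_t^T\|\Delta\theta_u^{i+1}\|_2\,du\le\big(T+\sqrt T+\sqrt{T/\kappa}\,\big)\,b_i .
\]
Adding the three contributions, we obtain
\[
b_{i+1}\le\|\Delta\xi\|_2+L_fR\,(t-s)+L_f\big(T+\sqrt T+\sqrt{T/\kappa}\,\big)\,b_i .
\]
Since $b_0=\|\Delta\xi\|_2$, it follows that
$\|\Delta F^k\|_2\le b_k\le C(\|\Delta\xi\|_2+t-s)$. With $\ch^2$ this gives
$\omega_{F^k}(h)\le C(Kh^\beta+h)\le c_kh^{\beta\wedge1}$ for $h\le T$. \qed

\end{document}
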